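\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\Pz}{\mathbb P_0}
\newcommand{\Pn}{\mathbb P_{\neq0}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\sC}{\mathsf C}
\newcommand{\sN}{\mathsf N}
\newcommand{\bX}{\mathbb X}

\begin{document}

\title[A short proof of local well-posedness for DNLS]{A short proof of optimal local well-posedness for the periodic derivative nonlinear Schr\"odinger equation}
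\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Deng, Nahmod and Yue that the derivative nonlinear Schr\"odinger equation on the circle is locally well-posed in the Fourier--Lebesgue spaces $H^\sigma_p$ for all $\sigma\ge\frac12$ and $p<\infty$. In place of their para-controlled ansatz, we construct a Banach space in which the trilinear estimate for the gauged equation holds. It is a weighted $\ell^p$ space of spacetime Fourier coefficients, and its weight is the solution of a convolution equation. The multilinear analysis reduces to one pointwise inequality for this weight.
\end{abstract}

\maketitle

\section{Introduction}

We consider the derivative nonlinear Schr\"odinger equation (DNLS)
\begin{equation}\label{dnls}
iu_t+\partial_x^2u=i\partial_x(|u|^2u),\qquad x\in\T=\mathbb R/2\pi\Z.
\end{equation}
It is a completely integrable model from plasma physics, and its scaling is critical in $L^2$. Local well-posedness in $H^{1/2}$ is due to Takaoka \cite{Tak} on the line and to Herr \cite{Herr} on the circle. Iteration methods fail in Sobolev spaces of lower order \cite{BL,Herr}. Integrability gives further results on the circle, namely global well-posedness in $H^{1/6}$ under a mass restriction \cite{KNV}, and in $H^1$ without it \cite{BP}.

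One can approach the critical scaling in the Fourier--Lebesgue spaces
\[
\|u_0\|_{H^\sigma_p}=\|\jb k^\sigma\widehat{u_0}(k)\|_{\ell^p_k},
\]
since $H^{1/2}_p$ scales like $H^{1/p}$. Gr\"unrock \cite{Gr} treated $\sigma\ge\frac12$ and $2\le p<\infty$ on the line. On the circle, Gr\"unrock and Herr \cite{GH} treated $2\le p<4$, and Deng, Nahmod and Yue \cite{DNY} reached all finite $p$. Our purpose is to give a simpler proof of this last result. A solution of \eqref{dnls} means a solution of
\begin{equation}\label{intg}
u(t)=e^{it\partial_x^2}u_0+\int_0^te^{i(t-t')\partial_x^2}\partial_x(|u|^2u)(t')\,dt'.
\end{equation}

\begin{thm}\label{main}
Let $1\le p<\infty$ and $A>0$. There are $T=T(p,A)>0$ and a class $\mathcal Z\subset C(J;H^{1/2}_p)\cap L^4(J\times\T)$, where $J=[-T,T]$, with the following properties. Let $\sigma\ge\frac12$, and let $u_0\in H^\sigma_p$ satisfy $\|u_0\|_{H^{1/2}_p}\le A$. Then \eqref{intg} has exactly one solution $u\in\mathcal Z$. This solution lies in $C(J;H^\sigma_p)$, and the map $u_0\mapsto u$ is continuous from $H^\sigma_p$ to $C(J;H^\sigma_p)$. If $u_0$ is smooth, then $u$ is the unique smooth solution. The class $\mathcal Z$ is given explicitly in Definition \ref{defset}.
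\end{thm}

\begin{rem}
By the theorem, $u$ is the unique limit of smooth solutions. It is therefore the same solution as in \cite[Theorem 1.1 and Remark 1.2]{DNY} and, for $p<4$, as in \cite{GH}. The uniqueness class of \cite{DNY} is defined by the ansatz used there. Our class $\mathcal Z$ is its analogue, and we do not claim that either class contains the other. For the gauged equation we prove uniqueness in a whole Banach space, with no condition on size or structure (Proposition \ref{uniq}).
\end{rem}

\subsection{The earlier approaches, and difficulties}
A gauge transform \cite{HO,Tak,Herr} replaces the nonlinearity of \eqref{dnls} by a renormalization of $-v^2\bar v_x$, plus quintic terms without derivatives. The remaining derivative has to be recovered from the oscillation in time. Gr\"unrock and Herr do this in variants $X^{\sigma,b}_{p,q}$ of Bourgain's spaces \cite{Bo}. They also show that their trilinear estimate fails for $p\ge4$, whatever the value of $q$.

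Deng, Nahmod and Yue observed that actual solutions avoid these counterexamples. Inspired by para-controlled calculus \cite{GIP}, they write the solution as a better behaved unknown plus two cubic terms, defined through a modified Duhamel operator. They solve two nested fixed point problems, the second of which requires estimates for a list of cubic, quintic and septic expressions. Chapouto \cite{Cha} adapted this scheme to the modified KdV equation. A footnote in \cite{DNY} leaves open whether the trilinear estimate could hold in a Banach space outside the scale $X^{\sigma,b}_{p,q}$. We construct such a space.

\subsection{Ideas from the method of majorants}
By H\"older's inequality, a multilinear estimate in a weighted $\ell^p$ space follows from a pointwise convolution inequality for the weight. This device goes back at least to Kenig, Ponce and Vega \cite{KPV}. In \cite{GH} it gives a short proof of Christ's theorem \cite{Christ} on the renormalized cubic NLS. We regard the weight as the unknown in that inequality. This is the point of view of the majorizing kernels for the Navier--Stokes equations \cite{LS,BCD}. Modified weights in Bourgain spaces have also been used before, for example in \cite{BT}.

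\subsection{The weight for DNLS}
Our weight is $g=w+h$. Here $w$ is the weight of a standard space $X^{1/2,b}_{p,p}$, and $h$ majorizes the Duhamel integral of the non-resonant cubic interactions of $g$ with itself. The idea of singling out these interactions and substituting them back into the equation comes from \cite{DNY}. We apply it to one positive function that is independent of the solution.

Two properties of $h$ keep the proof short. First, $h$ is dominated by the majorant of $\partial_x^{-1}(|v|^2v)$. A derivative falling on $h$ therefore produces an ordinary quintic term. Second, $h$ is dominated by the majorant of $(\partial_x^{-1}|v|^2)v$, and $\partial_x^{-1}|v|^2$ has summable Fourier coefficients. Thus $g$ is bounded by a summable superposition of translates of one function carried by the parabola, and all counting can be done for free waves.

\subsection{Plan of the paper}
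Section \ref{sec:gauge} contains the gauge transform and the reduction to a convolution inequality, and Section \ref{sec:prep} contains the counting estimates. In Section \ref{sec:str} we state the two main propositions about the weight and deduce the contraction estimate. These propositions are proved in Sections \ref{sec:con} and \ref{sec:key}. Section \ref{sec:end} completes the proof of Theorem \ref{main}. The only outside result we use is the classical divisor bound: for every $\delta>0$, an integer $n\ne0$ has $O_\delta(|n|^\delta)$ representations as $xy$, or as $x^2+xy+y^2$, with $x,y\in\Z$.

\subsection{Notations and parameters}
We write $\jb k=1+|k|$ and $\cL=\partial_t-i\partial_x^2$. The mean value in $x$ is $\Pz$, and $\Pn=1-\Pz$. Free solutions are $2\pi$-periodic in time, so we work with functions on $\T^2$ and restrict them to $J$ at the end. We expand
\[
v(t,x)=\sum_{z=(k,\tau)\in\Z^2}\widehat v(z)e^{i(kx-\tau t)},\qquad \la=\tau-k^2 .
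\]
Likewise $z_j=(k_j,\tau_j)$ and $\la_j=\tau_j-k_j^2$. For a function $a$ on $\Z^2$ put $\check a(z)=a(-z)$ and $a_{\le M}=\one_{|k|\le M}\,a$. We write $a^{(n)}=a*\check a*a*\cdots$ for the alternating convolution with $n$ factors.

Fix $0<\e\le\frac1{20}$ with $1+10\e\le p'$, and set
\[
r=1+10\e,\qquad s=\frac r2,\qquad \beta=1+2\e,\qquad f=\jb k^{-s},\qquad \omega=\jb k^{2\e}\jb\tau^\e .
\]
Thus $\frac12<s<1$, $\sum_kf(k)^2<\infty$, and $\jb\la^\e\le\omega\le\jb k^{4\e}\jb\la^\e$. Implicit constants depend only on $p$, $\e$ and $\sigma$ unless stated otherwise. We use the elementary bounds
\begin{gather}
\sum_j\jb j^{-a}\jb{k-j}^{-b}\lesssim\jb k^{-\min(a,b,a+b-1)}\qquad(a,b>0,\ \ a,b\ne1,\ \ a+b>1),\label{conv}\\
\sum_{|j|\le M}f(k-j)\lesssim Mf(k)\qquad(M\ge1).\label{avg}
\end{gather}
For \eqref{avg}, the terms are comparable to $f(k)$ if $|k|\ge2M$, and otherwise the sum is $O(M^{1-s})$.

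\section{The gauge transform and other reductions}\label{sec:gauge}

\subsection{Reduction to convolution inequalities}
For a weight $a>0$ on $\Z^2$, let $X(a)$ be the Banach space with norm
\[
\|v\|_{X(a)}=\|a^{-1/r}\widehat v\|_{\ell^p}.
\]
A larger weight gives a larger space, and trigonometric polynomials are dense. We use the same notation on $\Z$, so that $H^\sigma_p=X(\jb k^{-\sigma r})$.

\begin{lem}\label{holder}
Let $\mathcal M(v_1,\dots,v_n)$ have Fourier coefficients $\sum_{\pm z_1\pm\dots\pm z_n=z}m(z_1,\dots,z_n)\prod_j\widehat{v_j}(z_j)$, where the signs are fixed and the factors with a minus sign are conjugated. If
\[
\sum_{\pm z_1\pm\dots\pm z_n=z}|m|^r\prod_ja_j(z_j)\le a(z)\quad\text{for all }z,
\]
then $\|\mathcal M(v_1,\dots,v_n)\|_{X(a)}\le\prod_j\|v_j\|_{X(a_j)}$.
\end{lem}
\begin{proof}
Put $b_j=a_j^{-1/r}|\widehat{v_j}|$. By H\"older's inequality and $\|\cdot\|_{\ell^{p'}}\le\|\cdot\|_{\ell^r}$, we have $|\widehat{\mathcal M}(z)|^p\le a(z)^{p/r}\sum_{\pm z_1\pm\dots\pm z_n=z}\prod_jb_j(z_j)^p$. Divide by $a(z)^{p/r}$ and sum over $z$.
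\end{proof}

\subsection{The gauge transform}
Following \cite{Herr,GH}, let $G[u]=\partial_x^{-1}\Pn|u|^2$ and $\mu(t)=\Pz|u(t)|^2$, and define
\[
\cG u(t,x)=(e^{-iG[u]}u)\Big(t,x-2\int_0^t\mu\Big).
\]
The function $v=\cG u$ has the same $\mu$ as $u$, and $u(t,x)=(e^{iG[v]}v)(t,x+2\int_0^t\mu)$.

\begin{prop}\label{gauge}
Let $\sigma\ge\frac12$. The maps $u\mapsto e^{\pm iG[u]}u$ are continuous on $H^\sigma_p$ and bounded on bounded sets. The map $\cG$ is a homeomorphism of $C(J;H^\sigma_p)$.
\end{prop}
\begin{proof}
One of $|j|$ and $|k-j|$ is at least $|k|/2$, and $\sum_jf(j)f(k-j)+\sum_j\jb j^{-r}\lesssim1$. Hence
\[
\sum_j\jb j^{-\sigma r}\jb{k-j}^{-\sigma r}\lesssim\jb k^{-(\sigma-\frac12)r},\qquad
\sum_j\jb j^{-(\sigma+\frac12)r}\jb{k-j}^{-\sigma r}\lesssim\jb k^{-\sigma r}.
\]
By Lemma \ref{holder}, $G$ is a bounded quadratic map from $H^\sigma_p$ to $H^{\sigma+1/2}_p$, and elements of the latter space are bounded multipliers on $H^\sigma_p$. Exponentiating the multiplication operator gives the first claim. The second follows because $H^\sigma_p\subset L^2$ and translations form a strongly continuous group of isometries of $H^\sigma_p$.
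\end{proof}

\subsection{The transformed equation}
The gauged equation is
\begin{equation}\label{gdnls}
\cL v=\cN(v):=-v^2\bar v_x+2\Pz(v\bar v_x)v+\tfrac i2v\,\Pn|v|^4-i\Pz(|v|^2)\,v\,\Pn|v|^2 .
\end{equation}
To compare it with \eqref{dnls}, put $U=e^{iG[v]}v$ and
\[
\cR(v)=\cL U+2\mu U_x-\partial_x(|U|^2U),\qquad S_vE=2iv\,\partial_x^{-1}\Pn\operatorname{Re}(\bar vE).
\]
Let $v\in C(J;L^2)\cap L^4(J\times\T)$ and $u=\cG^{-1}v$. Then $\widehat u(t,k)=e^{2ik\int_0^t\mu}\,\widehat U(t,k)$. So $u$ solves \eqref{intg} with data $u(0)$ if and only if $\cR(v)=0$ as a distribution in the interior of $J\times\T$. The following is the usual gauge computation with the error retained; compare \cite[Section 2.2]{Kis}.

\begin{lem}\label{ident}
For smooth $v$ we have $\cR(v)=e^{iG[v]}(1+S_v)(\cL v-\cN(v))$ and $S_v^2=0$.
\end{lem}
\begin{proof}
Let $\rho=|v|^2$, $G=G[v]$ and $E=\cL v-\cN(v)$. Since $G_x=\rho-\mu$,
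\[
e^{-iG}\cR(v)=\cL v+iG_tv+\rho v_x+i\mu(\rho-\mu)v .
\]
Since $\Pz(v\bar v_x)$ is purely imaginary, $\rho_t=-\partial_x\big(2\operatorname{Im}(\bar vv_x)+\frac12\rho^2\big)+2\operatorname{Re}(\bar vE)$. Therefore
\[
iG_tv=-\rho v_x+v^2\bar v_x-2\Pz(v\bar v_x)v-\tfrac i2v\,\Pn\rho^2+S_vE .
\]
These two formulas give $e^{-iG}\cR(v)=E+S_vE$. Finally, $\operatorname{Re}(\bar v\,S_vF)=0$ for every $F$, so $S_v^2=0$.
\end{proof}

\subsection{Splitting the cubic nonlinearity}
Write $\cN(v)=\mathcal C(v,v,v)+\mathcal Q(v,\dots,v)$. The quintic part has a multiplier bounded by $2$, on the set $z=z_1-z_2+z_3-z_4+z_5$. The cubic part has the multiplier $ik_1(1-\one_{k_1=k_2}-\one_{k_1=k_3})$, on the set $z=z_2+z_3-z_1$. On this set
\begin{equation}\label{res}
\la=\la_2+\la_3-\la_1-\Delta,\qquad\Delta=2(k_2-k_1)(k_3-k_1),\qquad k_2-k_1=k-k_3 .
\end{equation}
The cubic multiplier is bounded by $|k_1|$ and is symmetric in $k_2,k_3$. It vanishes when $\Delta=0$, unless $k_1=k_2=k_3$.

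Given $z$, call $(z_1,z_2,z_3)$ a \emph{triple} if $z_2+z_3-z_1=z$, $|k_3|\le|k_2|$, and either $\Delta\ne0$ or $k_1=k_2=k_3$. Let $\Lambda\ge30$ be a large parameter. We divide the triples into a semilinear, a non-resonant and a modulated part:
\begin{align*}
\bX_S&:\quad\min(|k|,|k_1|)<\Lambda\jb{k_3},\\
\bX_N&:\quad\min(|k|,|k_1|)\ge\Lambda\jb{k_3},\quad\max_j|\la_j|\le|kk_1|/6,\\
\bX_M&:\quad\min(|k|,|k_1|)\ge\Lambda\jb{k_3},\quad\max_j|\la_j|>|kk_1|/6.
\end{align*}

\begin{prop}\label{split}
On $\bX_S$ we have $|k_1|\le2\Lambda\jb{k_2}$ and $\jb k\jb{k_1}\lesssim_\Lambda\jb{k_2}\jb{k_3}$. On $\bX_N$ we have $\frac34|k|\le|k_2-k_1|\le\frac54|k|$ and $\frac12|kk_1|\le|\la|\le4|kk_1|$.
\end{prop}
\begin{proof}
Since $k+k_1=k_2+k_3$, we have $\max(|k|,|k_1|)\le\min(|k|,|k_1|)+2|k_2|$. This gives the first claim. On $\bX_N$ we have $|k_3|\le\frac14\min(|k|,|k_1|)$, so $\frac98|kk_1|\le|\Delta|\le\frac{25}8|kk_1|$. The second claim now follows from \eqref{res}.
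\end{proof}

For nonnegative functions on $\Z^2$ and $*\in\{S,N,M\}$, define
\[
\sC_*(a_1,a_2,a_3)(z)=\sum_{\bX_*}|k_1|^ra_1(z_1)a_2(z_2)a_3(z_3),\qquad
\sN(a)=(\sC_S+\sC_N+\sC_M)(a,a,a)+a^{(5)} .
\]
If $a$ is a weight and $\sN(a)$ is finite, Lemma \ref{holder} gives
\begin{equation}\label{red}
\|\mathcal C(v_1,v_2,v_3)\|_{X(\sN(a))}\le2\prod_{j=1}^3\|v_j\|_{X(a)},\qquad
\|\mathcal Q(v_1,\dots,v_5)\|_{X(\sN(a))}\le2\prod_{j=1}^5\|v_j\|_{X(a)}.
\end{equation}
The Duhamel integral divides by $\la$, so we look for a weight $a$ with $\sN(a)\lesssim\jb\la^ra$.

\section{Preparations}\label{sec:prep}

\subsection{Admissible functions}
For $\alpha\ge0$ on $\Z^2$ let $\|\alpha\|=\sup_k\jb k^r\sum_\tau\jb\tau^\e\alpha(k,\tau)$. Put
\[
\gamma=f(k)\one_{\la=0},\qquad\alpha_0=\one_{k=0}\jb\tau^{-\beta},\qquad w=\alpha_0*\gamma=f(k)\jb\la^{-\beta}.
\]
Note that $\|\alpha_0\|<\infty$. We call a function $a\ge0$ \emph{admissible} if $a\le\alpha*\gamma$ for some $\alpha\ge0$ with $\|\alpha\|\le2\|\alpha_0\|$.

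\begin{lem}\label{alg}
We have $\|\alpha*\alpha'\|\lesssim\|\alpha\|\|\alpha'\|$, and $\alpha*b\lesssim\|\alpha\|\,b$ for each $b\in\{f,\omega,f\omega\}$. If $a$ is admissible, then
\begin{equation}\label{mom}
\sum_\tau a\lesssim f(k),\qquad\sum_\tau\jb\tau^\e a\lesssim\jb k^{2\e-s},\qquad\sum_\tau\jb\tau^\e a^{(2)}\lesssim\jb k^{-6\e}.
\end{equation}
\end{lem}
\begin{proof}
Use $\jb{\tau+\tau'}\le\jb\tau\jb{\tau'}$ to sum in the time frequency, and then use \eqref{conv} in the space frequency. For $b=\omega$, use instead $\omega(z+z')\le\omega(z)\omega(z')$ and $r-2\e>1$. The second bound in \eqref{mom} uses $\sum_\tau\jb\tau^\e\gamma\le\jb k^{2\e-s}$. The third follows from the second, since $2(s-2\e)-1=6\e$.
\end{proof}

\subsection{A divisor bound}
Given signs $\iota_j=\pm1$, a \emph{pairing} is a pair of indices with $k_i=k_j$ and $\iota_i=-\iota_j$. The next lemma is a form of \cite[Lemma 3.4(2)]{DNY}, for which we give a shorter proof.

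\begin{lem}\label{div}
Let $N\ge1$. Uniformly in $\ell,\nu\in\Z$, the system $\sum_{j=1}^3\iota_jk_j=\ell$, $\sum_{j=1}^3\iota_jk_j^2=\nu$ has $O(N^\e)$ integer solutions with no pairing and with $|k_2|,|k_3|\le N$.
\end{lem}
\begin{proof}
Suppose $|\ell|>6N^2$, and put $n=\iota_2k_2+\iota_3k_3$. From $k_1^2=(\ell-n)^2$ we get $|2\ell n-\ell^2+\iota_1\nu|\le6N^2$, which determines $n$. Then $k_1$ and $\iota_2k_2^2+\iota_3k_3^2$ are determined as well. As there is no pairing, at most two choices of $(k_2,k_3)$ remain.

Suppose $|\ell|\le6N^2$. If there is a solution, then $|\nu|\lesssim N^4$. After relabelling and an overall change of sign, we may assume $\iota_1=\iota_2=1$. If $\iota_3=-1$, then $2(\ell-k_1)(\ell-k_2)=\ell^2-\nu$, and this is nonzero because there is no pairing. If $\iota_3=1$, then $x=3k_1-\ell$ and $y=3k_2-\ell$ satisfy $2(x^2+xy+y^2)=9\nu-3\ell^2$. In both cases the divisor bound applies.
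\end{proof}

\subsection{Two convolution estimates}

\begin{lem}\label{quint}
If $a$ is admissible, then $a^{(3)}\lesssim f$ and $a^{(5)}\lesssim f$ on $\Z^2$.
\end{lem}
\begin{proof}
Let $n\in\{3,5\}$. Since $a^{(n)}\le\alpha^{(n)}*\gamma^{(n)}$, by Lemma \ref{alg} it suffices to treat $a=\gamma$. Now $\gamma^{(n)}(z)$ is the sum of $\prod_jf(k_j)$ over the solutions of $\sum\iota_jk_j=k$, $\sum\iota_jk_j^2=\tau$, with alternating signs. The terms with a pairing contribute $\lesssim\|f\|_{\ell^2(\Z)}^2\gamma^{(n-2)}(z)$. This is acceptable by induction, starting from $\gamma\le f$.

In the other terms, relabel so that $|k_1|\ge\dots\ge|k_n|$, and restrict to $N/2<\jb{k_2}\le N$ with $N$ dyadic. Then $f(k_1)\lesssim f(k)$. For $n=3$, Lemma \ref{div} bounds the sum by $f(k)N^{\e-s}$. For $n=5$, we apply Lemma \ref{div} with $k_4,k_5$ fixed and use $f(k_3)\le f(k_4)$. This gives the bound
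\[
f(k)N^{\e-s}\sum_{k_4}f(k_4)^2\sum_{|k_5|\le N}f(k_5)\lesssim f(k)N^{\e+1-r}.
\]
Both bounds are summable in $N$.
\end{proof}

The second estimate concerns the function
\[
V_M(k,\tau)=\one_{0<|k|\le M}\sum_{j\in\Z}\jb{\tau-jk}^{-\beta},
\]
which will majorize the product $v\bar v_x$ of two free waves of comparable frequencies.

\begin{lem}\label{pot}
If $a$ is admissible and $M\ge\jb k$, then $(V_M*a^{(2)}*a_{\le M})(z)\lesssim M^{r-2\e}\jb\la^\e f(k)$.
\end{lem}
\begin{proof}
We have $V_M=\alpha_0*\one_\Gamma$, where $\Gamma=\{(\xi,j\xi):0<|\xi|\le M,\ j\in\Z\}$. We claim that
\begin{equation}\label{claim}
\one_\Gamma*\gamma^{(2)}\lesssim\omega+M\gamma^{(2)}\quad\text{on all of }\Z^2 .
\end{equation}
At $z=(k,\tau)$, the left side is the sum of $f(n)f(n')$ over the integers $\xi,n,n'$ with
\[
0<|\xi|\le M,\qquad n'=n+k-\xi,\qquad\xi\mid\tau-n'^2+n^2 .
\]
Replacing $(z,\xi)$ by $(-z,-\xi)$ exchanges $n$ and $n'$, and the right side of \eqref{claim} is even. So we may restrict to $|n|\le|n'|$. The divisibility condition says that $\xi$ divides
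\[
P(n)=\tau-(n+k)^2+n^2,\qquad\text{where}\quad|P(n)|\lesssim\jb\tau\jb k^2\jb n .
\]
By the divisor bound, the terms with $P(n)\ne0$ contribute $\lesssim\omega(z)\sum_n\jb n^\e f(n)^2\lesssim\omega(z)$. By \eqref{avg}, the terms with $P(n)=0$ contribute $\lesssim M\sum_{P(n)=0}f(n)f(n+k)=M\gamma^{(2)}(z)$. This proves \eqref{claim}.

Convolve \eqref{claim} with $\alpha_0*\alpha^{(2)}*a_{\le M}$. By Lemmas \ref{alg} and \ref{quint},
\[
V_M*a^{(2)}*a_{\le M}\lesssim\omega*a_{\le M}+Mf .
\]
By \eqref{mom}, $\omega*a_{\le M}\le\omega\sum_{z'}\omega(z')a_{\le M}(z')\lesssim M^{1-s+4\e}\omega$. For $\jb k\le M$ we have $\omega\le M^{4\e}\jb\la^\e$ and $M^{-s}\le f(k)$. Since $1+8\e=r-2\e$, the lemma follows.
\end{proof}

\section{Structure of the solution space}\label{sec:str}

\subsection{The weight}
The following two propositions are the core of the argument. They are proved in Sections \ref{sec:con} and \ref{sec:key}.

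\begin{prop}\label{weight}
For all sufficiently large $\Lambda$ there is an admissible function $g$ such that
\begin{equation}\label{defg}
g=w+h,\qquad h=\Lambda^\e\jb\la^{-r}\sC_N(g,g,g).
\end{equation}
\end{prop}

\begin{prop}\label{key}
This function satisfies $\sN(g)\le\Lambda^{-\e}\jb\la^rh+C_\Lambda\jb\la^\e f$.
\end{prop}

Put $X=X(g)$ and $Y=X(\jb\la^rg)$. Since $g\ge w$, the space $X$ contains the smooth functions on $\T^2$. With constants independent of $\Lambda$, we have
\begin{equation}\label{emb}
\|e^{it\partial_x^2}v_0\|_X\le\|v_0\|_{H^{1/2}_p},\qquad\|v\|_{C(\T;H^{1/2}_p)}+\|v\|_{L^4(\T^2)}\lesssim\|v\|_X .
\end{equation}
The first bound holds because $g\ge w$. For the second, H\"older's inequality and \eqref{mom} give $\sum_\tau|\widehat v|\lesssim\jb k^{-1/2}\|g^{-1/r}\widehat v\|_{\ell^p_\tau}$. For the $L^4$ norm, apply Lemma \ref{holder} to the mean of $|v|^4$ over $\T^2$, using $g^{(4)}(0)=\sum_zg^{(3)}(z)g(z)\lesssim\sum_kf(k)^2$.

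Since $\jb\la^\e f\le\jb\la^{r-\e}w$, Proposition \ref{key} implies
\begin{equation}\label{key2}
\sN(g)\le\big(\Lambda^{-\e}+C_\Lambda\jb\la^{-\e}\big)\jb\la^rg .
\end{equation}
By \eqref{red}, $\cN$ is thus a continuous map from $X$ to $Y$. In particular $\cN(v)$ is the limit of the pointwise expressions $\cN(v_n)$, where $v_n$ is the projection of $v$ to $|k|\le n$. Hence $\cN(v)$ on an open time interval depends only on $v$ on that interval, and it is given by \eqref{gdnls} there if $v$ is smooth in $x$.

\subsection{The Duhamel operator}
Fix $\varphi\in C_c^\infty(-2,2)$ with $\varphi=1$ on $[-1,1]$. For $L\ge1$ and $0<T\le1/L$, define $2\pi$-periodic functions $\phi_\la$ by setting, for $|t|\le\pi$,
\[
\phi_\la(t)=\int_0^te^{-i\la t'}dt'\quad(|\la|>L),\qquad\phi_\la(t)=\varphi(t/T)\int_0^te^{-i\la t'}dt'\quad(|\la|\le L).
\]
Put $\cI F=\cI_{L,T}F=\sum_z\widehat F(z)\phi_\la(t)e^{i(kx-k^2t)}$. Then $\cI F(0)=0$, and $\cL\cI F=F$ for $|t|<T$. Let $\Pi_{>L}$ be the projection to $|\la|>L$.

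\begin{lem}\label{lin}
We have $\|\cI F\|_X\lesssim\|\Pi_{>L}F\|_Y+L^2T^{1-\beta/r}\|F\|_Y$, uniformly in $\Lambda$.
\end{lem}
\begin{proof}
The modes $|\la|>L$ contribute $F^\sharp-e^{it\partial_x^2}F^\sharp(0)$, where $\widehat{F^\sharp}=i\la^{-1}\one_{|\la|>L}\widehat F$. By \eqref{emb}, its norm is $\lesssim\|F^\sharp\|_X\lesssim\|\Pi_{>L}F\|_Y$.

Each $\la$ with $|\la|\le L$ contributes $\phi_\la(t)e^{it\partial_x^2}F_\la$, where $\widehat{F_\la}(k)=\widehat F(k,k^2+\la)$. Since $g\lesssim f$, we have $\|F_\la\|_{H^{1/2}_p}\lesssim L\|F\|_Y$. Since $|\la T|\le1$, the function $T^{-1}\phi_\la(T\,\cdot)$ is uniformly smooth, so $|\widehat{\phi_\la}(n)|\lesssim T^2\jb{Tn}^{-3}$. Using $g\ge w$, we obtain
\[
\|\phi_\la e^{it\partial_x^2}F_\la\|_X\le\|F_\la\|_{H^{1/2}_p}\sum_n\jb n^{\beta/r}|\widehat{\phi_\la}(n)|\lesssim LT^{1-\beta/r}\|F\|_Y.\qedhere
\]
\end{proof}

\subsection{The contraction and the class $\mathcal Z$}
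By Proposition \ref{gauge} there is $R=R(p,A)$ such that $v_0=e^{-iG[u_0]}u_0$ satisfies $\|v_0\|_{H^{1/2}_p}<R$ whenever $\|u_0\|_{H^{1/2}_p}\le A$. Choose $\eta>0$ with $\eta\,(3(3R)^2+5(3R)^4)\le\frac12$. Take first $\Lambda$ large, then $L$ so large that $C_\Lambda L^{-\e}\le\Lambda^{-\e}$, and then $T$ small. By \eqref{red}, \eqref{key2} and Lemma \ref{lin}, these choices give
\begin{equation}\label{tri}
\|\cI\mathcal C(v_1,v_2,v_3)\|_X\le\eta\prod_{j=1}^3\|v_j\|_X,\qquad\|\cI\mathcal Q(v_1,\dots,v_5)\|_X\le\eta\prod_{j=1}^5\|v_j\|_X .
\end{equation}
From now on $\Lambda,L,T$ are fixed, depending only on $p$ and $A$. The map $\cI\cN$ is $\frac12$-Lipschitz on the ball $\|v\|_X\le3R$. So for $\|y\|_X<R$ the equation
\begin{equation}\label{fix}
v=y+\cI\cN(v)
\end{equation}
has a unique solution $v=v[y]$ with $\|v\|_X\le2R$, and $y\mapsto v[y]$ is $2$-Lipschitz.

\begin{df}\label{defset}
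Let $Z=X(f\jb\la^{\e-r})\subset X$. This is the standard space with norm $\|\jb k^{1/2}\jb\la^{1-\e/r}\widehat y\|_{\ell^p}$. Let $\mathcal W$ be the set of restrictions to $J$ of the functions $v[y]$ with $y\in Z$ and $\|y\|_X<R$. We define $\mathcal Z=\cG^{-1}\mathcal W$.
\end{df}

By \eqref{emb} and Proposition \ref{gauge}, $\mathcal Z\subset C(J;H^{1/2}_p)\cap L^4(J\times\T)$.

\section{Proof of Proposition \ref{weight}}\label{sec:con}

By Proposition \ref{split}, on $\bX_N$ we have
\begin{equation}\label{gain}
|k_1|^r\jb\la^{-r}\lesssim\jb k^{-r}\sim\jb{k_2-k_1}^{-r},\qquad|k_2-k_1|\ge\Lambda/2,\qquad|k_3|\le|k| .
\end{equation}
Hence there is an absolute constant $C$ such that, for every $a\ge0$,
\[
\jb\la^{-r}\sC_N(a,a,a)\le C\,\Theta[a]*a,\qquad\Theta[a]:=\one_{|k|\ge\Lambda/2}\jb k^{-r}a^{(2)} .
\]
If $a$ is admissible, then $\|\Theta[a]\|\lesssim\Lambda^{-6\e}$ by \eqref{mom}. Starting from $g_0=w$ and $\alpha_0$, define
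\[
g_{n+1}=w+\Lambda^\e\jb\la^{-r}\sC_N(g_n,g_n,g_n),\qquad\alpha_{n+1}=\alpha_0+C\Lambda^\e\,\Theta[g_n]*\alpha_n .
\]
By induction, both sequences increase and $g_n\le\alpha_n*\gamma$. If $\|\alpha_n\|\le2\|\alpha_0\|$, then Lemma \ref{alg} gives $\|\alpha_{n+1}\|\le\|\alpha_0\|+O(\Lambda^{-5\e})$. So for large $\Lambda$ we have $\|\alpha_n\|\le2\|\alpha_0\|$ for all $n$. By monotone convergence, $g=\lim g_n$ is admissible and satisfies \eqref{defg}.\qed

\section{Proof of Proposition \ref{key}}\label{sec:key}

In this section implicit constants may depend on $\Lambda$. We have $\sC_N(g,g,g)=\Lambda^{-\e}\jb\la^rh$ by definition, and $g^{(5)}\lesssim f$ by Lemma \ref{quint}. It remains to prove
\begin{equation}\label{goal}
\sC_S(g,g,g)+\sC_M(g,g,g)\lesssim\jb\la^\e f .
\end{equation}

\subsection{Three bounds}
By \eqref{defg} and \eqref{gain},
\begin{equation}\label{hb}
h(z)\lesssim\jb k^{-r}(g^{(2)}*g_{\le|k|})(z)\le\jb k^{-r}g^{(3)}(z).
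\end{equation}
So a factor $h(z_j)$ absorbs the derivative whenever $|k_1|\lesssim\jb{k_j}$. More precisely, for $j\in\{1,2,3\}$, Lemma \ref{quint} gives
\begin{equation}\label{b1}
\sum_{\substack{z_2+z_3-z_1=z\\|k_1|\le2\Lambda\jb{k_j}}}|k_1|^rh(z_j)\prod_{i\ne j}g(z_i)\lesssim g^{(5)}(z)\lesssim f(k).
\end{equation}
For $j=1$ the restriction on $k_1$ is vacuous.

Next, if $|k_1|\le2\Lambda\jb{k_2}$, then $|k_1|^rf(k_1)f(k_2)\lesssim1$. If $z_2-z_1=(\xi,\theta)$, then $\la_2-\la_1=\theta-\xi(\xi+2k_1)$. Summing in $\la_1$ by \eqref{conv}, we get for $0<|\xi|\le M$
\begin{equation}\label{b2}
\sum_{\substack{z_2-z_1=(\xi,\theta)\\|k_1|\le2\Lambda\jb{k_2}}}|k_1|^rw(z_1)w(z_2)\lesssim\sum_{k_1}\jb{\theta-\xi(\xi+2k_1)}^{-\beta}\le V_M(\xi,\theta).
\end{equation}

Finally, we claim that
\begin{equation}\label{b3}
h(z)\lesssim w(z)+\jb\la^{-r}(V_M*g_{\le M})(z)\qquad\text{if }|\la|\ge10k^2\text{ and }M\ge2\jb k .
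\end{equation}
For such $z$, Proposition \ref{split} shows that every triple in $\bX_N$ has $|k_1|\ge\frac52|k|\ge2|k_2-k_1|>0$. Hence $|k_1|\le2|k_2|$. Now use
\begin{equation}\label{expand}
g(z_1)g(z_2)\le h(z_1)g(z_2)+g(z_1)h(z_2)+w(z_1)w(z_2)
\end{equation}
in the sum $\sC_N(g,g,g)(z)$. The first two terms contribute $\lesssim f$ by \eqref{b1}, and the third contributes $\lesssim V_M*g_{\le M}$ by \eqref{b2}. Since $\jb\la^{-r}f\le w$, this proves \eqref{b3}.

\subsection{The semilinear part}
On $\bX_S$ we have $|k_1|\le2\Lambda\jb{k_2}$. By \eqref{expand} and \eqref{b1}, it suffices to bound $\sC_S(w,w,w)$ and the part of $\sC_S(w,w,h)$ where $|k_1|>2\Lambda\jb{k_3}$.

The first is handled as for the cubic NLS in \cite{GH}. By Proposition \ref{split}, $|k_1|^rf(k_1)f(k_2)f(k_3)\lesssim f(k)$. Fixing $z$ and $\la_1,\la_2,\la_3$ fixes $\Delta$. By \eqref{res} and the divisor bound, this leaves $\lesssim\jb\Delta^\e\le\jb\la^\e\prod_j\jb{\la_j}^\e$ triples. (There is at most one if $\Delta=0$.) Therefore
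\[
\sC_S(w,w,w)(z)\lesssim\jb\la^\e f(k)\prod_{j=1}^3\sum_{\la_j}\jb{\la_j}^{\e-\beta}\lesssim\jb\la^\e f(k).
\]

In the second sum we have $|k|<\Lambda\jb{k_3}$, by the definition of $\bX_S$. Also $k_1\ne k_3$, so $\Delta\ne0$ and $k_1\ne k_2$. Restrict to $M/2<2\Lambda\jb{k_3}\le M$ with $M$ dyadic. Then $\jb k\le M$ and $0<|k_2-k_1|=|k-k_3|\le M$. By \eqref{hb}, \eqref{b2} and Lemma \ref{pot}, this part contributes
\[
\lesssim M^{-r}(V_M*g^{(2)}*g_{\le M})(z)\lesssim M^{-2\e}\jb\la^\e f(k),
\]
which is summable in $M$.

\subsection{The modulated part}
Fix $j\in\{1,2,3\}$ and consider the triples in $\bX_M$ with $|\la_j|>|kk_1|/6$. We write $g(z_j)=w(z_j)+h(z_j)$ and leave the other two factors unchanged.

For the first term, $|k_1|^rw(z_j)\lesssim\jb{k_1}^{r-\beta}\jb k^{-\beta}f(k_j)$. Sum the other two factors over their time frequencies by \eqref{mom}. Using $|k_3|\le|k|$, \eqref{conv} and $\beta>1$, we bound the contribution by
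\begin{equation}\label{wterm}
\jb k^{-\beta}\sum_{|k_3|\le|k|}f(k_3)\sum_{k_1}\jb{k_1}^{s-\beta}\jb{k_1+k-k_3}^{-s}\lesssim\jb k^{1-s-\beta}\le f(k).
\end{equation}

For the second term, \eqref{b1} covers the triples with $|k_1|\le2\Lambda\jb{k_j}$. In the remaining triples $j\in\{2,3\}$ and $|k_1|>60|k_j|$. We also have $|k_j|\le|k|$. For $j=3$ this follows from the definition of $\bX_M$, and for $j=2$ it follows from $|k|\ge|k_1|-2|k_2|$. Hence $|\la_j|\ge10k_j^2$, and we may apply \eqref{b3} at $z_j$ with $M=2\jb k$. The term $w(z_j)$ in \eqref{b3} is covered by \eqref{wterm}. Since $|k_1|^r\jb{\la_j}^{-r}\lesssim M^{-r}$, the other term contributes
\[
\lesssim M^{-r}(V_M*g_{\le M}*g^{(2)})(z)\lesssim\jb\la^\e f(k)
\]
by Lemma \ref{pot}. This proves \eqref{goal}.\qed

\section{Proof of Theorem \ref{main}}\label{sec:end}

Let $v_0=e^{-iG[u_0]}u_0$ and $y_0=e^{it\partial_x^2}v_0$. Then $y_0\in Z$ and $\|y_0\|_X<R$. By \eqref{fix}, $v[y_0]$ solves \eqref{gdnls} on $J$ with data $v_0$. We will show that $u=\cG^{-1}v[y_0]\in\mathcal Z$ has the stated properties.

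\subsection{Preservation of regularity}

\begin{prop}\label{pres}
If $u_0\in H^\sigma_p$, then $u\in C(J;H^\sigma_p)$, and $u$ depends continuously on $u_0\in H^\sigma_p$. If $y$ is smooth and $\|y\|_X<R$, then $v[y]$ is smooth on $J\times\T$.
\end{prop}
\begin{proof}
For $N\ge1$ put $m(k)=(1+|k|/N)^{\sigma-1/2}$ and $X_m=X(m^{-r}g)$. By \eqref{emb}, $X_m\subset C(\T;H^\sigma_p)$. Since $m(k\pm k')\le m(k)m(k')$, we have $\sN(m^{-r}g)\le m^{-r}\sN(g)$. Moreover $\cI$ acts on each $k$ separately. So \eqref{tri} holds in $X_m$ with the same $\eta$ and $T$. Consequently $y\mapsto v[y]$ is a $2$-Lipschitz map from $\{\|y\|_{X_m}<R\}$ to $X_m$.

If $y\in X_m$ and $\|y\|_X<R$, then $\|y\|_{X_m}<R$ for large $N$, by dominated convergence. Apply this to $y_0$. The map $v_0\mapsto y_0$ is bounded from $H^\sigma_p$ to $X_m$, so the same $N$ works for all nearby data. Together with Proposition \ref{gauge}, this proves the first claim. If $y$ is smooth, we get $v[y]\in C(\T;H^\sigma_p)$ for every $\sigma$. The equation $\cL v=\cN(v)+\cL y$ on $J$ then gives smoothness in time.
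\end{proof}

\subsection{Uniqueness for the gauged equation}

\begin{prop}\label{uniq}
Let $J'\subset J$ be an interval containing $0$. If $v'\in X$ solves \eqref{gdnls} in the interior of $J'$ and $v'(0)=v_0$, then $v'=v[y_0]$ on $J'$.
\end{prop}
\begin{proof}
Write $v=v[y_0]$. The set of $t\in J'$ with $v'(t)=v(t)$ is closed in $J'$, so it suffices to show that it is open. The norms and the equation are invariant under time translation, so we may work at $t=0$.

Let $F=\cN(v')-\cN(v)\in Y$. Since $p<\infty$, Lemma \ref{lin} lets us choose $L'$ large and then $\delta\le T$ small so that $d_0=\cI_{L',\delta}F$ has $\|d_0\|_X\le R$. On $J'\cap[-\delta,\delta]$ we have $d_0=v'-v$. Define $d_{n+1}=\cI(\cN(v+d_n)-\cN(v))$. Since $\cN$ is local in time, every $d_n$ equals $v'-v$ on this interval. Since $\cI\cN$ is $\frac12$-Lipschitz on the ball of radius $3R$, we have $\|d_n\|_X\le2^{-n}R$. By \eqref{emb}, $v'=v$ on this interval.
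\end{proof}

\subsection{The original equation}

\begin{prop}\label{back}
Let $y\in Z$ with $\|y\|_X<R$. Then $\cG^{-1}v[y]$ solves \eqref{dnls} on $J$ if and only if $\cL y=0$ in the interior of $J$.
\end{prop}
\begin{proof}
Let $D=X(f\omega)$. The operator $\cL$ is bounded from $Z$ to $D$, because $\jb\la^\e\le\omega$. By Lemma \ref{alg} and \eqref{conv},
\[
(\jb k^{-r}g^{(2)})*(f\omega)\lesssim f\omega,\qquad\check g*(f\omega)\lesssim\jb\tau^\e,\qquad g*(\jb k^{-r}\jb\tau^\e)\lesssim f\omega .
\]
By Lemma \ref{holder}, the first bound shows that multiplication by $G[v]$ is bounded on $D$ for $v\in X$. The other two show that the real-linear operator $S_v$ is bounded on $D$. Both operators depend continuously on $v\in X$ in operator norm. By density, $S_v^2=0$, and both commute with multiplication by real smooth functions $\chi(t)$. Hence $e^{iG[v]}(1+S_v)$ is invertible on $D$, with inverse $(1-S_v)e^{-iG[v]}$.

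Let $y_n$ be the Fourier truncations of $y$, and put $v=v[y]$ and $v_n=v[y_n]$. Then $y_n\to y$ in $Z$ and $v_n\to v$ in $X$. By Proposition \ref{pres}, each $v_n$ is smooth on $J\times\T$, and there $\cL v_n-\cN(v_n)=\cL y_n$. For real $\chi(t)$, smooth and compactly supported in the interior of $J$, Lemma \ref{ident} gives
\[
\chi\cR(v_n)=e^{iG[v_n]}(1+S_{v_n})(\chi\cL y_n).
\]
The right side converges in $D$. By \eqref{emb}, $e^{iG[v_n]}v_n\to e^{iG[v]}v$ in $C(J;L^2)\cap L^4$, so the left side converges in distributions to $\chi\cR(v)$. Thus $\chi\cR(v)=e^{iG[v]}(1+S_v)(\chi\cL y)$, and this vanishes if and only if $\chi\cL y=0$.
\end{proof}

We can now conclude. Since $\cL y_0=0$, Proposition \ref{back} shows that $u$ solves \eqref{intg}. Its regularity and its continuous dependence on $u_0$ are given by Proposition \ref{pres}. If $\cG^{-1}v[y]\in\mathcal Z$ is another solution with data $u_0$, then $\cL y=0$ in the interior of $J$ by Proposition \ref{back}. So $v[y]$ solves \eqref{gdnls} with data $v_0$, and it equals $v[y_0]$ on $J$ by Proposition \ref{uniq}.

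Finally, if $u_0$ is smooth, then so are $y_0$ and, by Proposition \ref{pres}, $u$. Let $u'$ be any smooth solution with data $u_0$ on a compact interval $J'\subset J$ containing $0$. By Lemma \ref{ident}, $\cG u'$ solves \eqref{gdnls}. It extends to a smooth function on $\T^2$, which lies in $X$. Proposition \ref{uniq} gives $u'=u$ on $J'$.\qed

\begin{thebibliography}{99}

\bibitem{BP} Bahouri, H. and Perelman, G., {\em Global well-posedness for the derivative nonlinear Schr\"odinger equation on the circle}, arXiv:2609.10005.

\bibitem{BT} Bejenaru, I. and Tao, T., {\em Sharp well-posedness and ill-posedness results for a quadratic non-linear Schr\"odinger equation}, J. Funct. Anal. {\bf 233}, pp. 228--259 [2006].

\bibitem{BCD} Bhattacharya, R., Chen, L., Dobson, S., Guenther, R., Orum, C., Ossiander, M., Thomann, E. and Waymire, E., {\em Majorizing kernels and stochastic cascades with applications to incompressible Navier--Stokes equations}, Trans. Amer. Math. Soc. {\bf 355}, pp. 5003--5040 [2003].

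\bibitem{BL} Biagioni, H. A. and Linares, F., {\em Ill-posedness for the derivative Schr\"odinger and generalized Benjamin--Ono equations}, Trans. Amer. Math. Soc. {\bf 353}, pp. 3649--3659 [2001].

\bibitem{Bo} Bourgain, J., {\em Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I}, Geom. Funct. Anal. {\bf 3}, pp. 107--156 [1993].

\bibitem{Cha} Chapouto, A., {\em A refined well-posedness result for the modified KdV equation in the Fourier--Lebesgue spaces}, arXiv:2006.15671.

\bibitem{Christ} Christ, M., {\em Power series solution of a nonlinear Schr\"odinger equation}, Ann. of Math. Stud. {\bf 163}, pp. 131--155 [2007].

\bibitem{DNY} Deng, Y., Nahmod, A. R. and Yue, H., {\em Optimal local well-posedness for the periodic derivative nonlinear Schr\"odinger equation}, Comm. Math. Phys. {\bf 384}, pp. 1061--1107 [2021]. Numbering refers to the May 2019 preprint, arXiv:1905.04352.

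\bibitem{Gr} Gr\"unrock, A., {\em Bi- and trilinear Schr\"odinger estimates in one space dimension with applications to cubic NLS and DNLS}, Int. Math. Res. Not., no. 41, pp. 2525--2558 [2005].

\bibitem{GH} Gr\"unrock, A. and Herr, S., {\em Low regularity local well-posedness of the derivative nonlinear Schr\"odinger equation with periodic initial data}, SIAM J. Math. Anal. {\bf 39}, pp. 1890--1920 [2008].

\bibitem{GIP} Gubinelli, M., Imkeller, P. and Perkowski, N., {\em Paracontrolled distributions and singular PDEs}, Forum Math. Pi {\bf 3}, e6 [2015].

\bibitem{HO} Hayashi, N. and Ozawa, T., {\em On the derivative nonlinear Schr\"odinger equation}, Physica D {\bf 55}, pp. 14--36 [1992].

\bibitem{Herr} Herr, S., {\em On the Cauchy problem for the derivative nonlinear Schr\"odinger equation with periodic boundary condition}, Int. Math. Res. Not., Article ID 96763 [2006].

\bibitem{KPV} Kenig, C., Ponce, G. and Vega, L., {\em A bilinear estimate with applications to the KdV equation}, J. Amer. Math. Soc. {\bf 9}, pp. 573--603 [1996].

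\bibitem{KNV} Killip, R., Ntekoume, M. and Vi\c san, M., {\em On the well-posedness problem for the derivative nonlinear Schr\"odinger equation}, Anal. PDE {\bf 16}, pp. 1245--1270 [2023].

\bibitem{Kis} Kishimoto, N., {\em Unconditional uniqueness for the derivative nonlinear Schr\"odinger equation by normal form approach}, arXiv:2508.09740.

\bibitem{LS} Le Jan, Y. and Sznitman, A. S., {\em Stochastic cascades and 3-dimensional Navier--Stokes equations}, Probab. Theory Related Fields {\bf 109}, pp. 343--366 [1997].

\bibitem{Tak} Takaoka, H., {\em Well-posedness for the one-dimensional nonlinear Schr\"odinger equation with the derivative nonlinearity}, Adv. Differential Equations {\bf 4}, pp. 561--580 [1999].

\end{thebibliography}
\end{document}
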